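\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\sign}{sign}

\begin{document}
\title[Relaxation in chiral magnetohydrodynamics]{The chiral anomaly driving
relaxation to Beltrami fields in magnetohydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The incompressible equations of chiral magnetohydrodynamics, with a
space-dependent chiral chemical potential, are studied on the torus. Their
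energy dissipation vanishes on Beltrami fields of arbitrarily high frequency.
Global weak solutions are constructed in three dimensions for all data of finite
energy, and the total chirality is shown to be conserved by every weak solution.
Every weak solution converges to a single equilibrium, in which the fluid is at
rest, the chemical potential is constant, and the magnetic field is zero or an
eigenfield of the curl. The convergence is exponential, except in one resonant
case, for which the sharp algebraic rate is found. For generic data, a solution
that stays smooth tends to a minimizer of the energy at given chirality. For
fields depending on two variables, all solutions with $H^1$ data stay smooth, so
that the inverse cascade is completed for an open and dense set of data of any
size.
\end{abstract}

\maketitle

\section{Introduction}

Vilenkin \cite{Vil80} discovered that a plasma with unequal numbers of left- and
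right-handed fermions carries an electric current along the magnetic field. This
current amplifies helical fields. Because of the chiral anomaly, the growing
magnetic helicity uses up the imbalance which feeds it. The resulting dynamo has
been proposed as a source of magnetic fields in the early Universe
\cite{BFR12,JoSh97}, and it has been coupled to the motion of the plasma in
\cite{BFR15,Rog17}. Let $u$ be the velocity, $p$ the total pressure, $B$ the
magnetic field, and $\mu$ the chiral chemical potential. For an incompressible
plasma without chirality flipping, the equations of chiral magnetohydrodynamics
(MHD) read
\begin{align}
  \pa_t u+\diver(u\otimes u-B\otimes B)+\na p &= \nu\Delta u,
  &\diver u&=0, \label{1.u}\\
  \pa_t B &= \curl(u\times B-\eta F), &\diver B&=0, \label{1.B}\\
  \pa_t\mu+\diver(u\mu) &= \chi\Delta\mu+\lambda\eta\,B\cdot F,
  &F&=\curl B-\mu B. \label{1.mu}
\end{align}
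The viscosity $\nu$, the resistivity $\eta$, the chiral diffusivity $\chi$, and
the feedback parameter $\lambda$ are positive constants. We solve these equations
on the torus $\Omega=(\R/2\pi\Z)^d$, $d\in\{2,3\}$, whose measure is normalized
to one. The fields $u$ and $B$ have three components and mean zero; if $d=2$, it
is understood that $\pa_3=0$.

The central prediction of this theory is an inverse cascade. The helicity is
expected to move to larger and larger scales, until the field is the Beltrami
field of least energy. Such fields are known in plasma physics as the relaxed
states of Woltjer \cite{Wol58} and Taylor \cite{Tay74}. The prediction has been
examined in three ways.

The first one is to neglect the flow and to take $\mu$ independent of $x$. The
helical Fourier modes of $B$ are then coupled through one scalar only, and the
transfer to the longest wave can be followed mode by mode
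\cite{BFR12,HKY15,XQW16}. Neither simplification is preserved by
\eqref{1.u}-\eqref{1.mu} in general.

A second line of work keeps the flow and studies linearized or averaged
equations. It yields the growth rates of various laminar and mean-field dynamos
\cite{Rog17}, but it does not determine the final state.

Third, the compressible version of the model has been simulated extensively
\cite{Bra17,Sch18}, also for strongly inhomogeneous chemical potentials
\cite{SRB22}. The simulations show magnetically driven turbulence, followed by a
transfer of energy to large scales.

We are not aware of a mathematical result on the nonlinear system
\eqref{1.u}-\eqref{1.mu}, even concerning the existence of solutions. Classical
resistive MHD is well understood at the level of weak solutions \cite{SeTe83},
but there the field simply decays. For vanishing resistivity, helicity is
conserved \cite{FaLi20}, whereas relaxation for general data is open even in
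models designed to produce it \cite{BFV22}. In this paper, we prove that chiral
MHD relaxes for data of any size, and we determine which state is selected.

Let $H$ be the space of divergence-free fields in $L^2(\Omega;\R^3)$ with mean
zero. We write $w=(u,B,\mu)\in\cH=H\times H\times L^2(\Omega)$, denote the $L^2$
norm by $\|\cdot\|$ and the $L^q$ norm by $\|\cdot\|_q$, and set
$\bar\mu=\int_\Omega\mu\,dx$. The curl is self-adjoint in $H$, with compact
inverse and spectrum $\Sigma=\{\pm|k|:k\in\Z^d,\ k\ne0\}$. With the vector
potential $A=\curl^{-1}B\in H$, the helicity and the total chirality are
$$
  h(B)=\int_\Omega A\cdot B\,dx,\qquad n(w)=\bar\mu+\frac{\lambda}{2}h(B).
$$
The energy and its dissipation are
$$
  E(w)=\frac12\|u\|^2+\frac12\|B\|^2+\frac{1}{2\lambda}\|\mu\|^2,\qquad
  \cD(w)=\nu\|\na u\|^2+\eta\|F\|^2+\frac{\chi}{\lambda}\|\na\mu\|^2 .
$$
We call $w$ a \emph{weak solution} with datum $w_0$ if $w:[0,\infty)\to\cH$ is
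weakly continuous, $w(0)=w_0$, the functions $\na u$, $\na\mu$, $F$ belong to
$L^2(0,\infty;L^2(\Omega))$, equations \eqref{1.u}-\eqref{1.mu} hold in the sense
of distributions, and
\begin{equation}\label{1.ei}
  E(w(t))+\int_s^t\cD(w)\,d\tau\le E(w(s))
  \quad\mbox{for $s=0$ and a.e.\ $s>0$, and all $t\ge s$.}
\end{equation}

\begin{theorem}[Global existence]\label{thm.ex}
For every $w_0\in\cH$, there exists a weak solution to \eqref{1.u}-\eqref{1.mu}.
Every weak solution satisfies
$B\in L^2_{\rm loc}([0,\infty);W^{1,3/2}(\Omega))$ and $n(w(t))=n(w_0)$ for all
$t\ge0$.
\end{theorem}

The equilibria are the states with $\cD=0$, that is, $w_*=(0,B_*,\kappa)$ with
$\kappa\in\R$ and $\curl B_*=\kappa B_*$. If $B_*=0$, then $\kappa$ equals the
chirality $n$. Otherwise, $\kappa\in\Sigma$ and
$n=\kappa+\lambda\|B_*\|^2/(2\kappa)$. Hence the equilibria of chirality $n$ are
described by
\begin{equation}\label{1.eq}
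  \kappa\in K_n=\{n\}\cup\{\sigma\in\Sigma: n/\sigma>1\},\qquad
  \|B_*\|^2=\frac{2\kappa(n-\kappa)}{\lambda},
\end{equation}
and their energy is $e_\kappa=\kappa(2n-\kappa)/(2\lambda)$. The set $K_n$ is
finite, and $e_\kappa$ increases strictly with $|\kappa|$ on $K_n$. We call $w_*$
a \emph{ground state} if $|\kappa|\le1$. Thus, ground states have $B_*=0$ if
$|n|\le1$, and they carry a nonzero field of the largest wave length, with
$\kappa=\sign n$, if $|n|>1$. Lemma \ref{lem.Q} shows that they minimize $E$ at
given chirality. The main result of the paper concerns arbitrary weak solutions.

\begin{theorem}[Relaxation]\label{thm.rel}
Let $w$ be a weak solution and $n=n(w_0)$. Then there are an equilibrium
$w_\infty=(0,B_\infty,\kappa)$ with $\kappa\in K_n$ and a constant $C>0$ such
that, for all $t\ge0$,
$$
  \|w(t)-w_\infty\|\le
  \begin{cases}
    C(1+t)^{-1/2} & \mbox{if }\kappa=n\in\Sigma,\\
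    Ce^{-\gamma t} & \mbox{otherwise}.
  \end{cases}
$$
The rate $\gamma>0$ depends only on $E(w_0)$, $n$, and the coefficients.
Moreover, $e_\kappa\le E(w_0)$.
\end{theorem}

\begin{remark}\rm
The exponent $1/2$ cannot be improved. Let $n\in\Sigma$, and let $b$ be a
circularly polarized plane wave with $\curl b=nb$ and $|b|\equiv1$. Then $u=0$,
$B=\beta(t)b$, $\mu=n-\lambda\beta^2/(2n)$ is a solution if
$\beta'=-\lambda\eta\beta^3/2$.
\qed
\end{remark}

The next two results decide which value of $\kappa$ is chosen.

\begin{proposition}[Selection by the energy]\label{prop.sel}
Let $|n(w_0)|>1$ and $\kappa_2=\sign(n)\min\{|n|,\sqrt2\}$, where $n=n(w_0)$. If
$E(w_0)<e_{\kappa_2}$, every weak solution converges to a ground state.
Furthermore, if $w_*$ is an equilibrium which is not a ground state, then there
are smooth data of the same chirality, arbitrarily close to $w_*$, from which
every weak solution converges to an equilibrium of lower energy.
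\end{proposition}

Data in $X=\cH\cap H^1(\Omega)$ generate a unique maximal strong solution
$S_tw_0$; see Section \ref{sec.loc}.

\begin{theorem}[Generic inverse cascade]\label{thm.gen}
\mbox{}
\begin{itemize}
\item[(i)] Every global strong solution converges in $X$ to an equilibrium. The
weak solution constructed in Section \ref{sec.ex} is a strong solution after a
finite time.
\item[(ii)] There is a meagre set $Z\subset X$ such that, for $w_0\notin Z$, the
strong solution either ceases to exist in finite time or converges to a ground
state.
\item[(iii)] If $d=2$, all strong solutions are global, and the data whose
solution converges to a ground state form an open and dense subset of
$\{w_0\in X:|n(w_0)|>1\}$.
\end{itemize}
\end{theorem}

We cannot remove the first alternative in (ii) when $d=3$: for $B=0$, the system
contains the Navier-Stokes equations. The assumption $\chi>0$ is used
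throughout, and we make no claim for $\chi=0$ or for compressible flow.

The proofs start from the way in which the two anomalous terms enter the energy
balance. The dynamo term in \eqref{1.B} contributes
$\eta\int_\Omega\mu B\cdot\curl B\,dx$, which has no sign. Together with the Ohmic
loss and the feedback in \eqref{1.mu}, it forms a complete square, and smooth
solutions satisfy
\begin{equation}\label{1.ee}
  \frac{d}{dt}E(w)+\cD(w)=0,\qquad \frac{d}{dt}n(w)=0 .
\end{equation}
At the formal level, these balance laws belong to the physical theory
\cite{BFR15,Rog17}.

Two obstacles have to be overcome. First, $\cD$ controls $\curl B-\mu B$ and not
$\na B$, so that the usual energy class of MHD is not available for $d=3$. The
bound on $\mu$ gives $B\in L^2(0,T;W^{1,3/2})$, which is exactly enough to
conserve the chirality. Second, the equilibria form spheres at several energy
levels, and no inequality between $\cD$ and the distance to the ground states
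can hold. We prove instead that $\cD$ controls the distance from $E$ to the
finite set of these levels. This is a gradient inequality in the spirit of
{\L}ojasiewicz and Simon \cite{Sim83}. It holds on whole sublevel sets of the
energy and requires no regularity beyond $\cD<\infty$, so it applies to weak
solutions. Theorem \ref{thm.gen} then follows by a classical argument of
dynamical systems, which combines invariant cones with backward uniqueness
(compare \cite{Hen81}).

Section \ref{sec.aux} contains the functional inequalities. Theorem \ref{thm.ex}
is established in Section \ref{sec.ex}, and Theorem \ref{thm.rel} and
Proposition \ref{prop.sel} in Section \ref{sec.lt}. Strong solutions and Theorem
\ref{thm.gen} are the subject of Section \ref{sec.gen}.


\section{Auxiliary inequalities}\label{sec.aux}

In this section, $w\in\cH$ is a fixed state with $E(w)\le E_0$ and
$\cD=\cD(w)<\infty$. Constants may depend on $E_0$ and on the coefficients. We use
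the Calder\'on-Zygmund estimate $\|V\|_{W^{1,q}}\le C\|\curl V\|_q$ for $V\in H$
and $1<q<\infty$.

\begin{lemma}\label{lem.B}
It holds that
\begin{align}
  \|B\|_{W^{1,3/2}} &\le C(1+\cD^{1/2}), \label{2.W}\\
  \|B-\bar\mu A\| &\le C\cD^{1/2}, \label{2.G}\\
  \|w\|_{H^1} &\le C(1+\cD). \label{2.H1}
\end{align}
If $d=2$, then $\|w\|_{H^1}^2\le C(1+\cD)$.
\end{lemma}

\begin{proof}
We have $\|\mu\|_6\le C(1+\cD^{1/2})$, and $\curl B=F+\mu B$ gives
$\|\curl B\|_{3/2}\le\|F\|+\|\mu\|_6\|B\|$. This is \eqref{2.W}. Next,
$\curl(B-\bar\mu A)=F+(\mu-\bar\mu)B$. By the embedding
$W^{1,6/5}\hookrightarrow L^2$ and the Poincar\'e-Sobolev inequality,
$$
  \|B-\bar\mu A\|\le C\big(\|F\|+\|\mu-\bar\mu\|_3\|B\|\big)\le C\cD^{1/2}.
$$
Estimate \eqref{2.H1} follows from $\|\curl B\|\le\|F\|+\|\mu\|_6\|B\|_3$,
\eqref{2.W}, and $W^{1,3/2}\hookrightarrow L^3$. If $d=2$, the Ladyzhenskaya
inequality yields
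$$
  \|\na B\|\le\|F\|+\|\mu\|_4\|B\|_4
  \le\|F\|+C\|\mu\|_{H^1}^{1/2}\|\na B\|^{1/2},
$$
and Young's inequality gives the last claim.
\end{proof}

For $\kappa\in\R$ and $v=(v_1,b,m)\in\cH$, we introduce the quadratic form
$$
  Q_\kappa(v)=\frac12\|v_1\|^2+\frac12\big(\|b\|^2-\kappa h(b)\big)
  +\frac{1}{2\lambda}\|m\|^2 .
$$
If $b=\sum_{\sigma\in\Sigma}b_\sigma$ is the decomposition into eigenfields of the
curl, then
\begin{equation}\label{2.spec}
  \|b\|^2-\kappa h(b)
  =\sum_{\sigma\in\Sigma}\Big(1-\frac\kappa\sigma\Big)\|b_\sigma\|^2 .
\end{equation}

\begin{lemma}\label{lem.Q}
Let $\curl B_*=\kappa B_*$, where $B_*=0$ is allowed, and $w_*=(0,B_*,\kappa)$.
Then, for all $w\in\cH$,
\begin{equation}\label{2.Q}
  E(w)-\frac{\kappa(2n(w)-\kappa)}{2\lambda}=Q_\kappa(w-w_*).
\end{equation}
In particular, ground states minimize $E$ at given chirality.
\end{lemma}

\begin{proof}
By \eqref{2.spec}, the right-hand side does not depend on $B_*$, so we may take
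$B_*=0$. It then equals
$E(w)-\kappa h(B)/2-\kappa\bar\mu/\lambda+\kappa^2/(2\lambda)$, which is the
left-hand side. If $|\kappa|\le1$, then $Q_\kappa\ge0$, since $|\sigma|\ge1$ on
$\Sigma$.
\end{proof}

The following inequality is the basis of the large-time analysis. Given $n$, we
set $\theta_\kappa=2/3$ if $\kappa=n\in\Sigma$, and $\theta_\kappa=1$ for all other
$\kappa\in K_n$.

\begin{lemma}[Energy-dissipation inequality]\label{lem.loj}
Let $n\in\R$ and $E_0>0$. There is $C>0$ such that, for every $w\in\cH$ with
$n(w)=n$, $E(w)\le E_0$, and $\cD(w)<\infty$, one can find $\kappa\in K_n$ with
$$
  |E(w)-e_\kappa|\le C\,\cD(w)^{\theta_\kappa}.
$$
\end{lemma}

\begin{proof}
The left-hand side is bounded. So we may assume that $g=\cD^{1/2}\le g_0$, where
$g_0\in(0,1)$ is chosen below.

{\em Step 1: Reduction to one eigenvalue.} We have $|\bar\mu|^2\le2\lambda E_0$. Let
$\sigma\in\Sigma$ be an eigenvalue closest to $\bar\mu$; it is bounded in terms
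of $E_0$. Since $\Sigma$ is discrete, $|1-\bar\mu/\sigma'|\ge c>0$ for all
$\sigma'\in\Sigma\setminus\{\sigma\}$. Estimate \eqref{2.G} says that
$$
  \sum_{\sigma'\in\Sigma}\Big(1-\frac{\bar\mu}{\sigma'}\Big)^2\|B_{\sigma'}\|^2
  \le Cg^2 .
$$
With $a=\|B_\sigma\|^2$, we infer that
\begin{equation}\label{2.a}
  \|B-B_\sigma\|\le Cg,\qquad |\bar\mu-\sigma|^2a\le Cg^2,\qquad
  n-\bar\mu=\frac{\lambda a}{2\sigma}+O(g^2),
\end{equation}
the last relation being a consequence of the first one and the definition of
$n$. By the Poincar\'e inequality, $\|u\|+\|\mu-\bar\mu\|\le Cg$. Hence
\eqref{2.spec} and \eqref{2.Q} give, for all $\kappa\in K_n$,
\begin{equation}\label{2.exp}
  E(w)-e_\kappa=\frac12\Big(1-\frac\kappa\sigma\Big)a
  +\frac{(\bar\mu-\kappa)^2}{2\lambda}+O(g^2).
\end{equation}
Let $\ell>0$ be the distance from $n$ to $\Sigma\setminus\{n\}$, and set
$a_0=\ell/(4\lambda)$.

{\em Step 2: The case $a\ge a_0$.} By \eqref{2.a}, $|\bar\mu-\sigma|\le Cg$ and
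$$
  \frac{n}{\sigma}-1=\frac{\lambda a}{2\sigma^2}+O(g).
$$
This is positive if $g_0$ is small. Thus $\sigma\in K_n\setminus\{n\}$, and
\eqref{2.exp} with $\kappa=\sigma$ gives $|E(w)-e_\sigma|\le Cg^2$.

{\em Step 3: The case $a<a_0$.} Now \eqref{2.a} shows that
$|\bar\mu-n|\le\ell/8+Cg^2\le\ell/4$ for small $g_0$. We take $\kappa=n$. If
$n\notin\Sigma$, then $|\bar\mu-\sigma|\ge3\ell/4$. Hence $a\le Cg^2$ and
$|\bar\mu-n|\le Cg^2$, and \eqref{2.exp} gives $|E(w)-e_n|\le Cg^2$. If
$n\in\Sigma$, then $\sigma=n$, and \eqref{2.a} yields
$$
  a^3\le Ca\big(|\bar\mu-n|^2+g^4\big)\le Cg^2,\qquad
  |\bar\mu-n|\le C(a+g^2)\le Cg^{2/3}.
$$
The first term on the right of \eqref{2.exp} vanishes, and therefore
$|E(w)-e_n|\le Cg^{4/3}$.
\end{proof}


\section{Construction of global weak solutions}\label{sec.ex}

Let $\mathbb P$ be the orthogonal projection onto $H$. We write
\eqref{1.u}-\eqref{1.mu} as
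\begin{equation}\label{3.abs}
  \pa_tw=\cL w+\cN(w),
\end{equation}
where $\cL w=(\nu\Delta u,\eta\Delta B,\chi\Delta\mu)$ and
$$
  \cN(w)=\big({-\mathbb P}\diver(u\otimes u-B\otimes B),\ \curl(u\times B+\eta\mu B),\
  {-\diver}(u\mu)+\lambda\eta B\cdot F\big).
$$

\subsection{An approximate problem}

Let $\Pi_N$ be the projection onto the Fourier modes $|k|\le N$. We solve the
ordinary differential equation
\begin{equation}\label{3.gal}
  \pa_tw_N=\cL w_N+\Pi_N\cN(w_N),\qquad w_N(0)=\Pi_Nw_0,
\end{equation}
in $\Pi_N\cH$, and we set $F_N=\curl B_N-\mu_NB_N$, without any projection. We test
\eqref{3.gal} with $(u_N,B_N,\mu_N/\lambda)$ and omit the index $N$. The transport
terms vanish, and
\begin{align*}
  \frac{d}{dt}E(w)+\nu\|\na u\|^2+\frac\chi\lambda\|\na\mu\|^2
  &=\int_\Omega\big[(\curl B\times B)\cdot u+(u\times B)\cdot\curl B\big]dx\\
  &\phantom{xx}{}-\eta\int_\Omega F\cdot(\curl B-\mu B)\,dx=-\eta\|F\|^2 .
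\end{align*}
Consequently, $w_N$ exists for all times, and
\begin{equation}\label{3.en}
  E(w_N(t))+\int_s^t\cD(w_N)\,d\tau=E(w_N(s))\le E(w_0),\qquad 0\le s\le t.
\end{equation}

\subsection{Uniform bounds and passage to the limit}

Let $T>0$. By \eqref{3.en} and \eqref{2.W}, the sequence $(w_N)$ is bounded in
$L^\infty(0,T;L^2)\cap L^2(0,T;W^{1,3/2})$, and $(\na u_N,\na\mu_N,F_N)$ is bounded
in $L^2(0,\infty;L^2)$. Products of two components of $w_N$ are bounded in
$L^\infty(0,T;L^1)$, and $B_N\cdot F_N$ is bounded in $L^2(0,T;L^1)$. As
$L^1\hookrightarrow H^{-2}$, the derivatives $\pa_tw_N$ are bounded in
$L^2(0,T;H^{-3})$.

The embedding $W^{1,3/2}\hookrightarrow L^2$ is compact. The Aubin-Lions lemma
\cite{Sim87} and a diagonal argument provide a subsequence such that, for all
$T>0$,
$$
  w_N\to w\quad\mbox{strongly in }L^2(0,T;L^2)\mbox{ and in }C([0,T];H^{-3}).
$$
In particular, $w_N(t)\rightharpoonup w(t)$ in $\cH$ for every $t$. We may also
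assume that $w_N(s)\to w(s)$ strongly in $\cH$ for a.e.\ $s$; this is true for
$s=0$ as well.

Products of two components of $w_N$ converge strongly in $L^1(0,T;L^1)$. Hence
$F_N\rightharpoonup F=\curl B-\mu B$ weakly in $L^2(0,\infty;L^2)$, and then
$B_N\cdot F_N\to B\cdot F$ in the sense of distributions. We can thus pass to the
limit in \eqref{3.gal}. Inequality \eqref{1.ei} follows from \eqref{3.en} by lower
semicontinuity. So $w$ is a weak solution.

\subsection{Conservation of the total chirality}

Now let $w$ be any weak solution. By \eqref{2.W}, $B$ belongs to
$L^2(0,T;W^{1,3/2})\hookrightarrow L^2(0,T;L^3)$. Interpolating with
$L^\infty(0,T;L^2)$ and using $u\in L^2(0,T;L^6)$, we find that
$$
  B\in L^4(0,T;L^{12/5}),\qquad u\times B\in L^{4/3}(0,T;L^{12/7}).
$$
These two spaces are dual to each other. For $B^\eps=e^{\eps\Delta}B$, equation
\eqref{1.B} gives
$$
  h(B^\eps(t))-h(B^\eps(0))
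  =2\int_0^t\int_\Omega(u\times B-\eta F)\cdot B^{2\eps}\,dx\,d\tau .
$$
As $\eps\to0$, we have $B^{2\eps}\to B$ in $L^4(0,T;L^{12/5})$. Since
$(u\times B)\cdot B=0$, it follows that
$$
  h(B(t))-h(B(0))=-2\eta\int_0^t\int_\Omega F\cdot B\,dx\,d\tau
  =-\frac2\lambda\big(\bar\mu(t)-\bar\mu(0)\big),
$$
where the second equality is the integral of \eqref{1.mu}. This completes the
proof of Theorem \ref{thm.ex}.


\section{Large-time asymptotics of weak solutions}\label{sec.lt}

\begin{proof}[Proof of Theorem \ref{thm.rel}]
We write $E(t)$ and $\cD(t)$ for the values along the solution. Let $\cT$ be the
set of times $s$ at which \eqref{1.ei} holds and $\cD(s)<\infty$. Its complement
has measure zero. By Theorem \ref{thm.ex}, Lemma \ref{lem.loj} applies at every
time in $\cT$, with $E_0=E(w_0)$. (If $E(w_0)=0$, there is nothing to prove.)

{\em Step 1: Decay of the energy.} The function $E$ is nonincreasing on $\cT$, and
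$\cD$ is integrable on $(0,\infty)$. Hence there are times $t_j\in\cT$,
$t_j\to\infty$, with $\cD(t_j)\to0$. By Lemma \ref{lem.loj}, the limit of $E$
along $\cT$ is $e_\kappa$ for some $\kappa\in K_n$. In particular,
$e_\kappa\le E(w_0)$. We set $\theta=\theta_\kappa$ and claim that
\begin{equation}\label{4.loj}
  0\le E(t)-e_\kappa\le C\cD(t)^\theta\quad\mbox{for all large }t\in\cT .
\end{equation}
Indeed, Lemma \ref{lem.loj} provides some $\kappa'\in K_n$. If $\kappa'=\kappa$, we
obtain \eqref{4.loj}. Otherwise, $|E(t)-e_{\kappa'}|$ is at least half of the
smallest gap between the energy levels, once $t$ is large. Then $\cD(t)$ is
bounded from below, and \eqref{4.loj} holds too.

Let $z(t)=\int_t^\infty\cD\,d\tau$. By \eqref{1.ei}, $z\le E-e_\kappa$ on $\cT$.
Thus $z'\le-cz^{1/\theta}$ for a.e.\ large $t$, where $c>0$ depends only on
$E(w_0)$, $n$, and the coefficients. We conclude that
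$$
  z(t)\le Ce^{-ct}\quad\mbox{if }\theta=1,\qquad
  z(t)\le Ct^{-2}\quad\mbox{if }\theta=\tfrac23 .
$$
Define $\rho(t)=e^{-ct/4}$ in the first case and $\rho(t)=t^{-1/2}$ in the second
one. For any large $t$, there is $s\in\cT\cap(t/2,t)$ with
$\cD(s)\le2z(t/2)/t$. By \eqref{1.ei} and \eqref{4.loj},
\begin{equation}\label{4.E}
  E(t)-e_\kappa\le E(s)-e_\kappa\le C\rho(t)^2 .
\end{equation}
Furthermore, the Cauchy-Schwarz inequality on dyadic intervals gives
\begin{equation}\label{4.len}
  \int_t^\infty\cD^{1/2}d\tau\le\sum_{i=0}^\infty(2^it)^{1/2}z(2^it)^{1/2}
  \le C\rho(t).
\end{equation}

{\em Step 2: Identification of the limit.} Since
$L^{3/2}\hookrightarrow H^{-1}$, equation \eqref{1.B} shows that
$$
  \|\pa_tB\|_{H^{-2}}\le C\big(\|u\|_6\|B\|+\|F\|\big)\le C\cD^{1/2}.
$$
By \eqref{4.len}, there is $B_\infty\in H$ such that
\begin{equation}\label{4.weak}
  \|B(t)-B_\infty\|_{H^{-2}}\le C\rho(t).
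\end{equation}
As $B(t)$ is bounded in $L^2$, it converges weakly in $L^2$, and
$A(t)\to A_\infty=\curl^{-1}B_\infty$ strongly in $L^2$. Therefore
$h(B(t))\to h(B_\infty)$ and
$\bar\mu(t)\to\mu_\infty:=n-\lambda h(B_\infty)/2$.

At the times $t_j$, the functions $u$, $\mu-\bar\mu$, and $B-\bar\mu A$ tend to zero
in $L^2$, by the Poincar\'e inequality and \eqref{2.G}. Hence
$B_\infty=\mu_\infty A_\infty$, and $w(t_j)$ converges strongly to
$w_\infty=(0,B_\infty,\mu_\infty)$. So $w_\infty$ is an equilibrium with chirality
$n$ and energy $e_\kappa$. The energy levels are distinct, whence
$\mu_\infty=\kappa$.

{\em Step 3: Strong convergence.} Let $b=B(t)-B_\infty$. By Lemma \ref{lem.Q} and
\eqref{4.E},
$$
  \frac12\|u\|^2+\frac12\|b\|^2+\frac1{2\lambda}\|\mu-\kappa\|^2
  =E(t)-e_\kappa+\frac\kappa2h(b)\le C\rho(t)^2+\frac{|\kappa|}2|h(b)| .
$$
Interpolation and \eqref{4.weak} give
$$
  |h(b)|\le C\|b\|_{H^{-1/2}}^2\le C\|b\|^{3/2}\|b\|_{H^{-2}}^{1/2}
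  \le C\|b\|^{3/2}\rho(t)^{1/2}.
$$
Young's inequality now yields $\|w(t)-w_\infty\|\le C\rho(t)$ for all large $t$. On
bounded time intervals, the assertion follows from \eqref{1.ei}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.sel}]
If $|n|>1$, the two elements of $K_n$ of smallest modulus are $\sign n$ and
$\kappa_2$. So the first claim follows from $e_\kappa\le E(w_0)$.

Next, let $w_*=(0,B_*,\kappa)$ with $|\kappa|>1$. Choose $b\in H$ with $\|b\|=1$ and
$\curl b=(\sign\kappa)b$. Then $b$ is orthogonal to $B_*$, and
$$
  w_0=\Big(0,\ B_*+\eps b,\ \kappa-\frac{\lambda\eps^2}{2}\sign\kappa\Big)
$$
has the same chirality as $w_*$. By Lemma \ref{lem.Q},
$$
  E(w_0)-E(w_*)=\frac{\eps^2}{2}(1-|\kappa|)+\frac{\lambda\eps^4}{8}<0
$$
for small $\eps>0$. It remains to apply Theorem \ref{thm.rel}.
\end{proof}


\section{Strong solutions and the selection of the largest scale}\label{sec.gen}

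\subsection{Local theory}\label{sec.loc}

We equip $X$ with the scalar product $\langle(1-\Delta)\cdot,\cdot\rangle_{L^2}$.
Since $H^1\hookrightarrow L^6$ and $L^{3/2}\hookrightarrow H^{-1/2}$, the map
$\cN$ is a continuous polynomial from $X$ to $H^{-1/2}$. For $0<t\le1$, the
operator $e^{t\cL}$ maps $H^{-1/2}$ to $H^1$ with norm at most $Ct^{-3/4}$, and to
$H^{5/4}$ with norm at most $Ct^{-7/8}$. The standard theory of semilinear
parabolic equations \cite[Chapter 3]{Hen81} therefore gives the following facts.

\begin{itemize}
\item[(a)] For $w_0\in X$, equation \eqref{3.abs} has a unique maximal mild
solution $S_tw_0$, which is continuous in $X$ on an interval $[0,T^*(w_0))$ and
smooth for $t>0$. If $T^*<\infty$, its norm in $X$ is unbounded.
\item[(b)] For $R>0$, there are $\tau,C>0$ such that $\|w_0\|_X\le R$ implies
$T^*>\tau$ and $\|S_tw_0\|_{H^{5/4}}\le C$ for $\tau/2\le t\le\tau$. The same
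constants work for \eqref{3.gal}, because $\Pi_N$ is a contraction in every $H^s$.
\item[(c)] The set $\cO_T=\{w_0:T^*(w_0)>T\}$ is open, and $w_0\mapsto S_\cdot w_0$
is of class $C^1$ from $\cO_T$ to $C([0,T];X)$. The derivative
$v(t)=S_t'(w_0)v_0$ solves $\pa_tv=\cL v+\cN'(S_tw_0)v$ with $v(0)=v_0$, and
$S_t'(w_0)$ is bounded from $X$ to $H^{5/4}$ for $t>0$.
\end{itemize}

Strong solutions satisfy \eqref{1.ee}, so the global ones are weak solutions. Let
$Y=\|w\|_X^2$. Testing \eqref{3.abs} with $(1-\Delta)w$, we obtain
\begin{equation}\label{5.H1}
  Y'+c\|w\|_{H^2}^2\le CY+C\|\cN(w)\|^2 .
\end{equation}
Here,
$\|\cN(w)\|\le C(\|w\|_6\|\na w\|_3+\|w\|_6^3)
\le C(Y^{3/4}\|w\|_{H^2}^{1/2}+Y^{3/2})$. It follows that
$w\in L^2(0,T;H^2)$ for all $T<T^*$.

\begin{lemma}\label{lem.2d}
If $d=2$, then $T^*(w_0)=\infty$ for all $w_0\in X$.
\end{lemma}

\begin{proof}
The norm $\|w\|$ is bounded by \eqref{1.ee}. We use
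$\|w\|_6^3\le\|w\|_4^2\|w\|_\infty$ together with the inequalities of
Ladyzhenskaya and Agmon, which give $\|w\|_4\le CY^{1/4}$ and
$\|w\|_\infty\le C\|w\|_{H^2}^{1/2}$. Thus
$$
  \|\cN(w)\|\le C\big(\|w\|_4\|\na w\|_4+\|w\|_6^3\big)
  \le CY^{1/2}\|w\|_{H^2}^{1/2}.
$$
Now \eqref{5.H1} implies $Y'\le C(1+Y)Y$. By the last statement of Lemma
\ref{lem.B}, $Y\le C(1+\cD)$, and $\cD$ is integrable in time. Gronwall's lemma
shows that $Y$ is bounded on bounded intervals.
\end{proof}

\subsection{The linearized flow}

We need the following backward uniqueness theorem; see \cite{BaTa73} and
\cite[Section III.6]{Tem97}. Let $\Lambda$ be a positive definite self-adjoint
operator in a Hilbert space with norm $|\cdot|$. Assume that
$z\in L^\infty(0,T;D(\Lambda^{1/2}))\cap L^2(0,T;D(\Lambda))$ satisfies
$|z'+\Lambda z|\le k(t)|\Lambda^{1/2}z|$ with $k\in L^2(0,T)$. If $z(T)=0$, then
$z\equiv0$.

\begin{lemma}\label{lem.dense}
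For $T>0$ and $w_0\in\cO_T$, the range of $S_T'(w_0)$ is dense in $X$.
\end{lemma}

\begin{proof}
Let $w(t)=S_tw_0$, $M(t)=\cN'(w(t))$, and $V=X\cap H^2$. By the H\"older and
Sobolev inequalities,
$$
  \|M(t)v\|\le k(t)\|v\|_X,\qquad
  k=C\big(\|w\|_{H^2}+\|w\|_X^2\big)\in L^2(0,T).
$$
The adjoint $M(t)^*$ with respect to the scalar product of $X$ thus maps $V$ to
$X$ with norm at most $Ck(t)$. The operator $\Lambda=I-\cL$ is self-adjoint and
positive definite in $X$, and $D(\Lambda^{1/2})=V$.

Let $z_T\in X$ be orthogonal to the range. The linear problem
$$
  -\pa_tz=\cL z+M(t)^*z,\qquad z(T)=z_T,
$$
has a solution in $C([0,T];X)\cap L^2(0,T;V)$. For every solution $v$ to the
linearized equation, $\langle v(t),z(t)\rangle_X$ is constant. Hence $z(0)=0$. For
a.e.\ $t_1<T$, we have $z(t_1)\in V$, and testing with $\Lambda z$ then shows that
$z\in L^\infty(0,t_1;V)\cap L^2(0,t_1;D(\Lambda))$. We apply backward uniqueness to
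$t\mapsto z(t_1-t)$ and find that $z=0$ on $[0,t_1]$. Letting $t_1\to T$, we obtain
$z_T=0$.
\end{proof}

\begin{lemma}\label{lem.unst}
Let $w_*=(0,B_*,\kappa)$ be an equilibrium with $|\kappa|>1$. Then the compact
operator $S_1'(w_*)$ has spectral radius larger than one.
\end{lemma}

\begin{proof}
Let $v(t)=S_t'(w_*)v_0=(v_1,b,m)$. By \eqref{1.ee} and Lemma \ref{lem.Q}, every
strong solution satisfies
$$
  Q_\kappa(w(t)-w_*)+\int_0^t\cD(w)\,d\tau=Q_\kappa(w_0-w_*).
$$
We take $w_0=w_*+\eps v_0$, divide by $\eps^2$, and let $\eps\to0$. Using (c), we
arrive at
\begin{equation}\label{5.lin}
  \frac{d}{dt}Q_\kappa(v)=-\cD_*(v),\qquad
  \cD_*(v)=\nu\|\na v_1\|^2+\eta\|F_*\|^2+\frac\chi\lambda\|\na m\|^2,
\end{equation}
where $F_*=\curl b-\kappa b-mB_*$.

Let $P$ be the orthogonal projection in $L^2$ onto the eigenfields whose
eigenvalues $\sigma$ satisfy $\kappa/\sigma>1$. These are the only eigenvalues
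which contribute negative terms to \eqref{2.spec}, so that
$-Q_\kappa(v)\le C\|Pb\|^2$. Since $PB_*=0$,
$$
  (\curl-\kappa)Pb=PF_*+P\big((m-\bar m)B_*\big).
$$
The operator $\curl-\kappa$ is invertible on the finite-dimensional range of $P$,
and $B_*$ is bounded. Hence $\|Pb\|^2\le C\cD_*(v)$, and \eqref{5.lin} gives
$$
  \frac{d}{dt}\big({-Q_\kappa(v)}\big)\ge c\big({-Q_\kappa(v)}\big)
$$
for some $c>0$. We choose $v_0=(0,b_0,0)$ with $b_0\ne0$ and
$\curl b_0=(\sign\kappa)b_0$. Then $Q_\kappa(v_0)<0$, so $\|v(t)\|$ grows
exponentially. As $v(j)=S_1'(w_*)^jv_0$ for integers $j$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm.gen}}

{\em Step 1: Convergence in $X$.} By \eqref{2.H1}, there is $R>0$ such that
$E(w)\le E(w_0)$ and $\cD(w)\le1$ imply $\|w\|_X\le R$. Let $\tau$ be given by (b).
Consider a global strong solution. Since $\cD$ is integrable, the interval
$I_t=[t-\tau,t-\tau/2]$ contains a time with $\cD\le1$ whenever $t$ is large. By
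(b), $w(t)$ is bounded in $H^{5/4}$ for large $t$. Theorem \ref{thm.rel} and
interpolation show that $w(t)$ converges in $X$.

For the solution of Section \ref{sec.ex}, we may assume that the measures
$\cD(w_N)dt$ converge vaguely to a finite measure $\omega$ on $[0,\infty)$. For all
large $t$, we have $\omega(I_t)<\tau/2$. For such $t$ and all large $N$, the interval
$I_t$ contains a time with $\cD(w_N)\le1$. By (b), $w_N(t)$ is bounded in $H^{5/4}$,
uniformly in $t$ and $N$. The limit $w$ is then bounded in $H^{5/4}$ on some
interval $[T_0,\infty)$, and hence continuous in $X$ there. So it is a mild
solution on this interval. This proves (i).

{\em Step 2: An invariant cone.} Let $w_*$ be an equilibrium which is not a ground
state, and let $L=S_1'(w_*)$. By Lemma \ref{lem.unst}, there are numbers
$1<\alpha<\beta$ such that $L$ has no spectrum in $\{\alpha\le|\zeta|\le\beta\}$ and
has an eigenvalue of modulus larger than $\beta$. This gives an invariant
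splitting $X=X_+\oplus X_-$ with $X_+\ne\{0\}$ and an equivalent norm
$|v|=\max\{|v_+|,|v_-|\}$ such that
$$
  |Lv_+|\ge\beta|v_+|,\qquad |Lv_-|\le\alpha|v_-| .
$$
Let $U\subset\cO_1$ be a closed ball around $w_*$ on which $S_1-L$ has Lipschitz
constant at most $(\beta-\alpha)/2$. Take $w,\tilde w\in U$ and set $v=w-\tilde w$,
$v'=S_1w-S_1\tilde w$. If $|v_+|>|v_-|$, then
$$
  |v'_+|\ge\frac{\alpha+\beta}{2}|v_+|>|v'_-| .
$$
Because $(\alpha+\beta)/2>1$ and $U$ is bounded, this cannot be repeated
indefinitely. Thus, if the orbits of $w$ and $\tilde w$ under $S_1$ both remain in
$U$, then $w-\tilde w$ lies in the closed cone
$\Gamma=\{v:|v_+|\le|v_-|\}\ne X$.

{\em Step 3: The exceptional set.} For an integer $j\ge1$, let $Z_j(U)$ be the set
of data $w_0$ with $T^*(w_0)=\infty$ and $S_iw_0\in U$ for all integers $i\ge j$. By
Step 2 and continuity, $S_jw_0-S_j\tilde w_0\in\Gamma$ whenever $w_0$ and
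$\tilde w_0$ belong to the closure of $Z_j(U)$ in $\cO_j$. If this closure had an
interior point $w_0$, then differentiation would show that the range of
$S_j'(w_0)$ is contained in $\Gamma$. This contradicts Lemma \ref{lem.dense}. As
$\cO_j$ is open, $Z_j(U)$ is nowhere dense in $X$.

The space $X$ is separable. So the equilibria which are not ground states, of all
chiralities, are covered by the interiors of countably many balls $U_l$ as in
Step 2. The set $Z=\bigcup_{j,l}Z_j(U_l)$ is meagre. By Step 1, it contains every
datum whose strong solution is global and does not converge to a ground state.
This proves (ii).

{\em Step 4: The case $d=2$.} All strong solutions are global by Lemma
\ref{lem.2d}. By (ii) and Baire's theorem, the data whose solution converges to a
ground state are dense in the open set $\{w_0\in X:|n(w_0)|>1\}$. By Proposition
\ref{prop.sel}, a datum in this set has that property if and only if
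$E(S_tw_0)<e_{\kappa_2}$ for some $t\ge0$. Both sides of this inequality depend
continuously on $w_0$, so the condition is open. This proves (iii).
\qed


\begin{thebibliography}{99}

\bibitem{BaTa73} C.~Bardos and L.~Tartar. Sur l'unicit\'e r\'etrograde des
\'equations paraboliques et quelques questions voisines. {\em Arch. Rational Mech.
Anal.} 50 (1973), 10--25.

\bibitem{BFV22} R.~Beekie, S.~Friedlander, and V.~Vicol. On Moffatt's magnetic
relaxation equations. {\em Commun. Math. Phys.} 390 (2022), 1311--1339.

\bibitem{BFR12} A.~Boyarsky, J.~Fr\"ohlich, and O.~Ruchayskiy. Self-consistent
evolution of magnetic fields and chiral asymmetry in the early Universe.
{\em Phys. Rev. Lett.} 108 (2012), 031301.

\bibitem{BFR15} A.~Boyarsky, J.~Fr\"ohlich, and O.~Ruchayskiy.
Magnetohydrodynamics of chiral relativistic fluids. {\em Phys. Rev. D} 92 (2015),
043004.

\bibitem{Bra17} A.~Brandenburg et al. The turbulent chiral magnetic cascade in the
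early Universe. {\em Astrophys. J. Lett.} 845 (2017), L21.

\bibitem{FaLi20} D.~Faraco and S.~Lindberg. Proof of Taylor's conjecture on
magnetic helicity conservation. {\em Commun. Math. Phys.} 373 (2020), 707--738.

\bibitem{Hen81} D.~Henry. {\em Geometric Theory of Semilinear Parabolic
Equations}. Lecture Notes in Math. 840, Springer, Berlin, 1981.

\bibitem{HKY15} Y.~Hirono, D.~Kharzeev, and Y.~Yin. Self-similar inverse cascade of
magnetic helicity driven by the chiral anomaly. {\em Phys. Rev. D} 92 (2015),
125031.

\bibitem{JoSh97} M.~Joyce and M.~Shaposhnikov. Primordial magnetic fields, right
electrons, and the Abelian anomaly. {\em Phys. Rev. Lett.} 79 (1997), 1193--1196.

\bibitem{Rog17} I.~Rogachevskii et al. Laminar and turbulent dynamos in chiral
magnetohydrodynamics. I. Theory. {\em Astrophys. J.} 846 (2017), 153.
arXiv:1705.00378.

\bibitem{Sch18} J.~Schober et al. Laminar and turbulent dynamos in chiral
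magnetohydrodynamics. II. Simulations. {\em Astrophys. J.} 858 (2018), 124.
arXiv:1711.09733.

\bibitem{SRB22} J.~Schober, I.~Rogachevskii, and A.~Brandenburg. Dynamo
instabilities in plasmas with inhomogeneous chiral chemical potential.
{\em Phys. Rev. D} 105 (2022), 043507. arXiv:2107.13028.

\bibitem{SeTe83} M.~Sermange and R.~Temam. Some mathematical questions related to
the MHD equations. {\em Commun. Pure Appl. Math.} 36 (1983), 635--664.

\bibitem{Sim87} J.~Simon. Compact sets in the space $L^p(0,T;B)$. {\em Ann. Mat.
Pura Appl.} 146 (1987), 65--96.

\bibitem{Sim83} L.~Simon. Asymptotics for a class of non-linear evolution
equations, with applications to geometric problems. {\em Ann. of Math.} 118
(1983), 525--571.

\bibitem{Tay74} J.~B. Taylor. Relaxation of toroidal plasma and generation of
reverse magnetic fields. {\em Phys. Rev. Lett.} 33 (1974), 1139--1141.

\bibitem{Tem97} R.~Temam. {\em Infinite-Dimensional Dynamical Systems in Mechanics
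and Physics}. Second edition, Springer, New York, 1997.

\bibitem{Vil80} A.~Vilenkin. Equilibrium parity-violating current in a magnetic
field. {\em Phys. Rev. D} 22 (1980), 3080--3084.

\bibitem{Wol58} L.~Woltjer. A theorem on force-free magnetic fields. {\em Proc.
Natl. Acad. Sci. USA} 44 (1958), 489--491.

\bibitem{XQW16} X.-L. Xia, H.~Qin, and Q.~Wang. Approach to
Chandrasekhar-Kendall-Woltjer state in a chiral plasma. {\em Phys. Rev. D} 94
(2016), 054042.

\end{thebibliography}

\end{document}
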